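# A short proof of asymptotic normality for the de-sparsified graphical Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janková and van de Geer showed that the entries of the de-sparsified graphical Lasso are asymptotically normal under irrepresentability and row sparsity. We give a short, self-contained proof. The optimality conditions are read as an exact linear equation for the estimation error, and one orthogonal projection then gives both the support inclusion and the rate of the graphical Lasso. No auxiliary program, series expansion or fixed point theorem is needed. The two sub-Gaussian cases of the theorem merge into one, which uses only the tails of the coordinates. An example shows that a lower bound on the tuning constant, implicit in the original theorem, cannot be dropped.

**Keywords:** confidence intervals, graphical Lasso, irrepresentability, precision matrix, sparsity.

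## 1. Introduction

Penalized estimators of a large precision matrix are biased, so they do not directly yield confidence intervals. Janková and van de Geer [7] corrected the graphical Lasso by one Newton step and proved that each entry of the corrected estimator has a normal limit. The purpose of this paper is to prove their theorem by elementary means, including the rate of convergence on which it rests.

Let $X_1,\dots,X_n$ be independent copies of a centred vector $X=(X^1,\dots,X^p)$, $p\ge2$, with invertible covariance matrix $\Sigma$. Put $\Theta=\Sigma^{-1}$ and
$$
S=\{(k,l):\Theta_{kl}\ne0\},\qquad d=\max_k\#\{l:(k,l)\in S\}.
$$
The set $S$ consists of ordered pairs and contains the diagonal. The dimension and the law of $X$ may change with $n$.

### 1.1. Overview of related work

De-sparsifying was introduced for regression in [13, 16]. The proof of its graphical Lasso version in [7, Theorem 1] has three parts:

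1. It imports the support inclusion and the supremum-norm rate of Ravikumar, Wainwright, Raskutti and Yu [10]. These are proved by solving a second program restricted to $S$, expanding a matrix inverse in a series, locating the restricted solution by Brouwer's theorem, and checking dual feasibility.
2. It bounds a remainder in two ways, according to the tail condition. One way needs concentration of bilinear forms.
3. It verifies Lindeberg's condition by integrating tail bounds.

The survey [9] restates the theorem and refers to [7] for its proof. Its results for the graphical Lasso without irrepresentability restrict the total number of edges, and [8] treats a different, nodewise estimator. The method of [10] has been extended to approximate sparsity [12] and to functional data [14]. It was recently sharpened by Graczyk, Kołodziejek, Nakashima and Wilczyński [6], again through a restricted program and a fixed point argument. They also report that a step in [10] needs an additional factor in the deviation bound. We do not rely on that result.

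Several of our ingredients are known. The entrywise bound on the fitted covariance matrix is the dual constraint of [1]. For the linear Lasso, excluding false positives directly from the optimality conditions by projecting on the active variables is classical; see [3, Chapter 7] and [12]. Our decomposition of the remainder is the one used in Bound II of [7] and in [9].

We have not found the following two steps in earlier work. First, the linear argument applies to the graphical Lasso if one projects in an inner product built from the true and the fitted covariance matrices. Second, both sparsity conditions of [7] control a single quantity, the largest absolute row sum of $\Theta$. The first step replaces part 1 above. The second removes the case distinction in part 2 and reduces part 3 to a moment bound.

### 1.2. Outline

Section 1.3 lists the assumptions and Section 2 states the results. Section 3 gives the example on tuning, and Section 4 contains the proofs. A standard tail bound is proved in Appendix A.

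*Notation.* For a matrix $A$, let $A_k$ be its $k$-th column, $\|A\|_\infty=\max_{k,l}|A_{kl}|$, and $|\!|\!|A|\!|\!|=\max_k\sum_l|A_{kl}|$. The latter norm is submultiplicative, and
$$
\|AFG\|_\infty\le|\!|\!|A|\!|\!|\;\|F\|_\infty\;|\!|\!|G^T|\!|\!|.
$$
We write $A_S$ for the vector of entries indexed by $S$, and $e$ for a generic pair of indices. If $A$ is supported on $S$, then $|\!|\!|A|\!|\!|\le d\|A\|_\infty$. The arrow $\rightsquigarrow$ stands for weak convergence.

### 1.3. Model setup

The conditions are those of [7]. Let $\Gamma=\Sigma\otimes\Sigma$ be the matrix of the map $U\mapsto\Sigma U\Sigma$ on all $p\times p$ matrices.

**Condition 1 (sub-Gaussian coordinates).** For some $K=O(1)$ and all $k$, $\ \mathbb E\exp\{(X^k)^2/(K^2\Sigma_{kk})\}\le2$.

**Condition 2 (sub-Gaussian vector).** For some $K'=O(1)$ and all unit vectors $u$, $\ \mathbb E\exp\{(u^TX/K')^2\}\le2$.

**Assumption 1 (irrepresentability).** For some $\alpha\in(0,1]$ and all $e\notin S$, $\ \|\Gamma_{eS}\Gamma_{SS}^{-1}\|_1\le1-\alpha$.

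**Assumption 2 (bounded spectrum).** The eigenvalues of $\Theta$ lie in $[1/L,L]$, where $L=O(1)$.

Under Assumption 2, Condition 2 implies Condition 1 with $K=K'\sqrt L$. We use only Condition 1, in the form
$$
\max_k\mathbb E\,e^{(X^k)^2/B}\le2,\qquad B:=K^2\max_k\Sigma_{kk}=O(1). \tag{1}
$$

The following quantities may grow with $n$:
$$
\kappa_\Sigma=|\!|\!|\Sigma|\!|\!|,\qquad\kappa_\Theta=|\!|\!|\Theta|\!|\!|,\qquad\kappa_\Gamma=|\!|\!|\Gamma_{SS}^{-1}|\!|\!|.
$$
If $U$ is supported on $S$, symmetric or not, then $U_S=\Gamma_{SS}^{-1}(\Sigma U\Sigma)_S$ and $(\Sigma U\Sigma)_e=\Gamma_{eS}U_S$. Assumption 1 therefore gives
$$
\|U\|_\infty\le\kappa_\Gamma\|(\Sigma U\Sigma)_S\|_\infty,\qquad
\max_{e\notin S}|(\Sigma U\Sigma)_e|\le(1-\alpha)\|(\Sigma U\Sigma)_S\|_\infty. \tag{2}
$$

Assumption 2 gives
$$
L^{-1}\le\kappa_\Theta\le L\sqrt d,\qquad\kappa_\Gamma\ge L^{-2},\qquad B\ge L^{-1}. \tag{3}
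$$
Indeed, a row of $\Theta$ has at most $d$ nonzero entries and Euclidean norm in $[1/L,L]$; the eigenvalues of $\Gamma_{SS}$ are at most $L^2$; and (1) forces $B\ge\Sigma_{kk}$.

Let $\hat\Sigma=n^{-1}\sum_{r=1}^nX_rX_r^T$. For $\lambda>0$, the graphical Lasso [5, 15] is
$$
\hat\Theta=\arg\min_{A\succ0}\Big\{\operatorname{tr}(A\hat\Sigma)-\log\det A+\lambda\sum_{k\ne l}|A_{kl}|\Big\}.
$$
It exists and is unique whenever $\hat\Sigma$ has a positive diagonal. To see this, note that the objective is strictly convex and is at least $\operatorname{tr}(AG)-\log\det A$, where $G=(1-t)\hat\Sigma+t\operatorname{diag}\hat\Sigma\succ0$ and $t>0$ is small. Its sublevel sets are thus compact.

## 2. Main results

The Karush–Kuhn–Tucker conditions characterize $\hat\Theta$ by
$$
\hat\Theta^{-1}=\hat\Sigma+\lambda\hat Z, \tag{4}
$$
where $\hat Z$ has zero diagonal, $\|\hat Z\|_\infty\le1$, and $\hat Z_e\hat\Theta_e=|\hat\Theta_e|$ off the diagonal. The de-sparsified estimator of [7] is
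$$
\hat T=2\hat\Theta-\hat\Theta\hat\Sigma\hat\Theta=\hat\Theta+\lambda\hat\Theta\hat Z\hat\Theta.
$$

Put $W=\hat\Sigma-\Sigma$ and $\Delta=\hat\Theta-\Theta$. By (4),
$$
\Delta=\Theta(\Sigma-\hat\Theta^{-1})\hat\Theta=-\Theta(W+\lambda\hat Z)\hat\Theta. \tag{5}
$$
Adding $\lambda\hat\Theta\hat Z\hat\Theta$ to both sides yields
$$
\hat T-\Theta=-\Theta W\Theta+\mathrm{rem},\qquad\mathrm{rem}=\lambda\Delta\hat Z\hat\Theta-\Theta W\Delta. \tag{6}
$$

The following deterministic lemma is the core of the paper.

**Lemma 1.** *Suppose that $\hat\Theta$ exists, that Assumption 1 holds, and that*
$$
\|W\|_\infty\le\alpha\lambda/4,\qquad5\kappa_\Sigma\kappa_\Gamma d\lambda\le\alpha.
$$
*Then:*

*(a) $\hat\Theta$ is supported on $S$, and $\|\Delta\|_\infty\le2\kappa_\Gamma\lambda$;*

*(b) $\|\mathrm{rem}\|_\infty\le5\kappa_\Theta\kappa_\Gamma d\lambda^2$.*

Fix a pair $(i,j)$, which may depend on $n$, and let $\sigma_{ij}^2=\operatorname{Var}(\Theta_i^TXX^T\Theta_j)$.

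**Theorem 1.** *Let Condition 1 and Assumptions 1 and 2 hold, and let $1/\sigma_{ij}=O(1)$. Suppose that, for large $n$,*
$$
\lambda\ge\frac{16B}{\alpha}\sqrt{\frac{\log p}{n}}, \tag{7}
$$
*and that*
$$
5\kappa_\Sigma\kappa_\Gamma d\lambda\le\alpha,\qquad\kappa_\Theta\kappa_\Gamma d\lambda^2=o(n^{-1/2}). \tag{8}
$$
*Then $\|\mathrm{rem}\|_\infty=o_{\mathbb P}(n^{-1/2})$, and*
$$
\sqrt n\,(\hat T_{ij}-\Theta_{ij})/\sigma_{ij}=Z^n_{ij}+o_{\mathbb P}(1),\qquad Z^n_{ij}\rightsquigarrow\mathcal N(0,1), \tag{9}
$$
*where $Z^n_{ij}=-\sqrt n\,(\Theta W\Theta)_{ij}/\sigma_{ij}$.*

The theorem of Janková and van de Geer is a special case. Its statement uses the constants
$$
C_1=\max\left\{\frac{\kappa_\Gamma}{\alpha^2},\ \frac{\kappa_\Gamma^2(\log p)^{1/8}}{\alpha^{9/8}n^{1/4}},\ \frac{\max\{\kappa_\Sigma\kappa_\Gamma,\kappa_\Sigma^3\kappa_\Gamma^2\}^{3/2}}{\alpha^{3/2}(n\log p)^{1/4}}\right\},
$$
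$$
C_2=\frac{\kappa_\Gamma}{\alpha}\max\left\{\frac{\kappa_\Gamma\kappa_\Sigma}{\alpha},\ \frac{\kappa_\Sigma}{\sqrt{\log p}},\ \frac{\kappa_\Sigma^3\kappa_\Gamma}{\sqrt{\log p}}\right\}.
$$

**Theorem 2 ([7, Theorem 1]).** *Let Assumptions 1 and 2 hold, let $1/\sigma_{ij}=O(1)$, and let $\lambda\asymp\sqrt{\log p/n}$ satisfy (7). Then (9) holds in each of the following cases:*

*(i) Condition 1 holds and $d^{3/2}=o\big(\sqrt n/(C_1\log p)\big)$;*

*(ii) Condition 2 holds and $d=o\big(\sqrt n/(C_2\log p)\big)$.*

**Remark 1.** The statement in [7] says only $\lambda\asymp\sqrt{\log p/n}$. Its proof takes the value prescribed in Lemma 1 of that paper,
$$
\lambda=\frac{64}{\alpha}(1+12K^2)\max_k\Sigma_{kk}\sqrt{\frac{2\log(4p^\gamma)}{n}},\qquad\gamma>2,
$$
which satisfies (7). Thus (7) only makes an existing convention explicit, with a smaller constant. With no lower bound on the constant the statement is false, as Section 3 shows.

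**Remark 2.** Our proof of case (ii) uses only Condition 1. In particular, if $\kappa_\Sigma$, $\kappa_\Gamma$ and $1/\alpha$ are bounded, then $d=o(\sqrt n/\log p)$ suffices for sub-Gaussian coordinates. In that setting [7] requires $d^{3/2}=o(\sqrt n/\log p)$.

**Remark 3.** Both in Theorem 2 and with the tuning of [7], the requirement $\lambda\asymp\sqrt{\log p/n}$ keeps $\alpha$ away from zero. Theorem 1 also permits $\alpha\to0$ with $\lambda\asymp\alpha^{-1}\sqrt{\log p/n}$, a regime outside the original statement. There, the sparsity condition in (ii) still implies all of (8). The one in (i) still implies the second half of (8), and the first half must be checked separately.

## 3. The choice of the regularization parameter

This section justifies the presence of (7) and is not used in the proofs of the theorems.

**Proposition 1.** *Fix $c>0$. Let $p=n^2$, $\lambda=c\sqrt{\log p/n}$, and*
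$$
X\sim\mathcal N\big(0,\ c\operatorname{diag}(48,\tfrac16,\dots,\tfrac16)\big).
$$
*Then $\hat T_{11}\to-\infty$ in probability.*

In this model $d=\alpha=1$, while $\kappa_\Sigma$, $\kappa_\Gamma$ and $\sigma_{11}>0$ are constants. Every hypothesis of Theorem 2 other than (7) holds, in both cases. So no tuning constant can be chosen independently of the scale of the data.

## 4. Proofs

**Proof of Lemma 1.** (a) Put $a=\alpha/4$, $M=\hat\Theta^{-1}$ and $D=M-\Sigma=W+\lambda\hat Z$. By (5),
$$
\Sigma\Delta M=-D,\qquad\|D\|_\infty\le(1+a)\lambda\le\tfrac54\lambda.
$$
Since $\Sigma$ and $M$ are positive definite,
$$
\langle A,A'\rangle=\operatorname{tr}(A^T\Sigma A'M)=\sum_eA_e(\Sigma A'M)_e
$$
is an inner product on the space of all $p\times p$ matrices. Let $U$ be the orthogonal projection of $\Delta$ onto the matrices supported on $S$. Orthogonality means that
$$
\Sigma(\Delta-U)M=-(D+\Sigma UM)\quad\text{vanishes on }S. \tag{10}
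$$
We show that $U$ is small, and then that $\Delta=U$.

Let $g=\|(\Sigma U\Sigma)_S\|_\infty$. We have $\Sigma UM=\Sigma U\Sigma+\Sigma UD$, and by (2),
$$
\|\Sigma UD\|_\infty\le\kappa_\Sigma\,d\|U\|_\infty\,\|D\|_\infty\le\tfrac54\kappa_\Sigma\kappa_\Gamma d\lambda\,g\le ag.
$$
On $S$, (10) therefore gives $g\le(1+a)\lambda+ag$, that is,
$$
g\le\frac{1+a}{1-a}\,\lambda\le2\lambda.
$$
For $e\notin S$, the second inequality in (2) gives
$$
|(\Sigma UM)_e|\le(1-4a)g+ag\le\frac{(1-3a)(1+a)}{1-a}\,\lambda\le(1-a)\lambda.
$$
Every $e\notin S$ is off the diagonal and satisfies $(\Delta-U)_e=\hat\Theta_e$. Hence, by (10),
$$
\begin{aligned}
\langle\Delta-U,\Delta-U\rangle
&=-\sum_{e\notin S}\hat\Theta_e\big(\lambda\hat Z_e+W_e+(\Sigma UM)_e\big)\\
&\le-\sum_{e\notin S}|\hat\Theta_e|\big(\lambda-a\lambda-(1-a)\lambda\big)=0.
\end{aligned}
$$
Thus $\Delta=U$. It is supported on $S$, and $\|\Delta\|_\infty\le\kappa_\Gamma g\le2\kappa_\Gamma\lambda$.

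(b) By (a), $|\!|\!|\Delta|\!|\!|\le2\kappa_\Gamma d\lambda\le1/\kappa_\Sigma\le\kappa_\Theta$, where the last step uses $\Sigma\Theta=I$. So $|\!|\!|\hat\Theta|\!|\!|\le2\kappa_\Theta$. As $\Delta$ and $\hat\Theta$ are symmetric, (6) gives
$$
\|\mathrm{rem}\|_\infty\le|\!|\!|\Delta|\!|\!|\,\big(2\kappa_\Theta\lambda+\kappa_\Theta\lambda/4\big)\le5\kappa_\Theta\kappa_\Gamma d\lambda^2.\qquad\square
$$

**Proof of Theorem 1.** From (3), (7) and (8),
$$
\lambda^2=o(n^{-1/2}),\qquad\kappa_\Theta d\log p=o(\sqrt n). \tag{11}
$$
In particular $\log p=o(n)$.

*The remainder.* By passing to subsequences, we may assume that $p\to\infty$ or that $p$ is constant.

If $p\to\infty$, Lemma 2 in the appendix and (7) show that $\|W\|_\infty\le\alpha\lambda/4$ with probability tending to one. For large $n$ the diagonal of $\hat\Sigma$ is positive on this event, so $\hat\Theta$ exists. Lemma 1(b) and (8) give $\|\mathrm{rem}\|_\infty=o_{\mathbb P}(n^{-1/2})$.

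If $p$ is constant, Chebyshev's inequality gives $W=O_{\mathbb P}(n^{-1/2})=O_{\mathbb P}(\lambda)$. Then $\hat\Theta$ exists with probability tending to one, and $\hat\Theta=(\Sigma+W+\lambda\hat Z)^{-1}=O_{\mathbb P}(1)$. By (5) and (6), $\Delta=O_{\mathbb P}(\lambda)$ and $\mathrm{rem}=O_{\mathbb P}(\lambda^2)=o_{\mathbb P}(n^{-1/2})$.

Since $1/\sigma_{ij}=O(1)$, the expansion in (9) follows from (6).

*The leading term.* We have $Z^n_{ij}=\sum_{r=1}^n\xi_r/(\sigma_{ij}\sqrt n)$, where the variables
$$
\xi_r=\Theta_{ij}-(\Theta_i^TX_r)(\Theta_j^TX_r)
$$
are i.i.d., centred, and have variance $\sigma_{ij}^2$. Lyapunov's theorem for triangular arrays [2, Theorem 27.3] gives $Z^n_{ij}\rightsquigarrow\mathcal N(0,1)$ provided that $\mathbb E\xi_1^6/(n^2\sigma_{ij}^6)\to0$.

By (1), the coordinates of $X$ have uniformly bounded twelfth moments. Minkowski's inequality gives $\max_k\|\Theta_k^TX\|_{L^{12}}=O(\kappa_\Theta)$, and Cauchy–Schwarz gives $\mathbb E\xi_1^6=O(\kappa_\Theta^{12})$. Finally, $\kappa_\Theta^3\le L^2\kappa_\Theta d=o(\sqrt n)$ by (3) and (11). Hence $\mathbb E\xi_1^6=o(n^2)$. $\square$

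**Proof of Theorem 2.** Condition 1 holds in both cases, so it suffices to check (8).

Let $U$ agree with $\Theta$ in row $k$ and vanish elsewhere. Then $U$ is supported on $S$, and $\Sigma U\Sigma$ agrees with $\Sigma$ in column $k$ and vanishes elsewhere. The matrix $\Gamma_{SS}^{-1}$ is symmetric, so its absolute column sums are at most $\kappa_\Gamma$. Therefore
$$
\|\Theta_k\|_1=\|\Gamma_{SS}^{-1}(\Sigma U\Sigma)_S\|_1\le\kappa_\Gamma\kappa_\Sigma.
$$
Together with (3), this shows that
$$
\kappa_\Theta\le\min\{L\sqrt d,\ \kappa_\Gamma\kappa_\Sigma\}.
$$
The first entry of $C_1$ in case (i), or the first entry of $C_2$ in case (ii), now gives
$$
\alpha^{-2}\kappa_\Theta\kappa_\Gamma d\log p/\sqrt n\to0.
$$
The third entry of $C_1$ (after taking the power $2/3$), or the second entry of $C_2$, gives
$$
\alpha^{-1}\kappa_\Sigma\kappa_\Gamma d\sqrt{\log p/n}\to0.
$$
Since $\lambda\asymp\sqrt{\log p/n}$, these two limits imply (8). $\square$

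**Proof of Proposition 1.** Multiplying $\hat\Sigma$ and $\lambda$ by $c$ divides $\hat T$ by $c$, so we may take $c=1$. By Lemma 2, the diagonal of $\hat\Sigma$ converges uniformly, in probability, to that of $\Sigma$.

Given the $k$-th coordinates of the sample, the entries $\hat\Sigma_{kl}$, $l\ne k$, are independent $\mathcal N(0,\hat\Sigma_{kk}\Sigma_{ll}/n)$. So $|\hat\Sigma_{1l}|$ exceeds $u\lambda$ with conditional probability $p^{-u^2/16+o(1)}$. For $2\le k<l$, $|\hat\Sigma_{kl}|$ exceeds $\lambda/2$ with conditional probability $p^{-9/2+o(1)}$. Consequently, with probability tending to one:

- $|\hat\Sigma_{kl}|\le\lambda/2$ for all $2\le k<l$;
- $|\hat\Sigma_{1k}|\le5\lambda$ for all $k\ge2$;
- $|\hat\Sigma_{1k}|>2\lambda$ for at least $p^{2/3}$ indices $k\ge2$.

On this event the fitted graph is a star and the solution is explicit (compare [4]). For $k\ge2$ put
$$
s=\hat\Sigma_{11},\qquad m_k=\operatorname{sign}(\hat\Sigma_{1k})(|\hat\Sigma_{1k}|-\lambda)_+,\qquad v_k=\hat\Sigma_{kk}-m_k^2/s.
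$$
Then $|m_k|\le4\lambda$ and $v_k\to1/6$ uniformly. Let $M$ be the covariance matrix of the variables $\eta_1$ and $(m_k/s)\eta_1+\eta_k$, $k\ge2$, where the $\eta$'s are independent Gaussians with variances $s,v_2,\dots,v_p$.

The matrix $M$ has the same diagonal as $\hat\Sigma$. Also $M_{1k}=m_k$, and $M_{kl}=m_km_l/s=O(\lambda^2)$ for $2\le k<l$. Off the diagonal, $M^{-1}$ vanishes except for the entries $-m_k/(sv_k)$ in the first row and column. Thus $M^{-1}$ satisfies (4) for large $n$, and $\hat\Theta=M^{-1}$. It follows that
$$
\tau:=\lambda\sum_{k\ge2}|\hat\Theta_{1k}|\gtrsim\lambda^2p^{2/3}\to\infty.
$$

The identity $(M\hat\Theta)_{11}=1$ gives $s\hat\Theta_{11}\le1+4\tau$. By (4), $(\hat\Sigma\hat\Theta)_{11}=1-\tau$, so Cauchy–Schwarz gives $s(\hat\Theta\hat\Sigma\hat\Theta)_{11}\ge(1-\tau)^2$. Therefore
$$
s\hat T_{11}\le2(1+4\tau)-(1-\tau)^2\to-\infty,
$$
while $s\to48$. $\square$

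## Appendix A. Tail bound

The next lemma is the usual Bernstein argument, included to fix the constant in (7).

**Lemma 2.** *If (1) holds and $4\log p\le n$, then*
$$
\mathbb P\big(\|W\|_\infty>4B\sqrt{\log p/n}\big)\le2/p^2.
$$

**Proof.** Let $Y=X^kX^l/B$. Since $e^{|xy|}\le(e^{x^2}+e^{y^2})/2$, we have $\mathbb Ee^{|Y|}\le2$. For $|t|\le1$, the exponential series gives
$$
\mathbb Ee^{tY}\le1+t\,\mathbb EY+t^2\,\mathbb E(e^{|Y|}-1)\le e^{t\mathbb EY+t^2}.
$$
Chernoff's bound then yields $\mathbb P(|W_{kl}|>2Bt)\le2e^{-nt^2}$ for $0<t\le1$. Take $t=2\sqrt{\log p/n}$ and sum over the $p^2$ entries. $\square$
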